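# A short proof of the elliptic multinomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Schlosser's elliptic multinomial theorem by expanding $(X_1+\dots+X_r)^n$ into words. Up to a common factor, the coefficients obtained by sorting the words with given letter counts are the nonzero terms of a symmetrized elliptic function. That function is constant by Liouville's theorem, and the multinomial coefficient is read off from the sorted word. The proof needs no recurrence and no addition or partial fraction formula for theta functions.

## 1. The theorem and its background

Fix $p,q\in\mathbb C^\times$ with $|p|<1$, and put
$$
\theta(z)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z),\qquad (z)_m=\theta(z)\theta(qz)\cdots\theta(q^{m-1}z).
$$
The product shows that $\theta$ is holomorphic on $\mathbb C^\times$, that its zeros are simple and form the set $p^{\mathbb Z}$, and that
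$$
\theta(pz)=\theta(1/z)=-\theta(z)/z. \tag{1}
$$

Let $\mathbb E$ be the field of meromorphic functions of $a=(a_1,\dots,a_r)\in(\mathbb C^\times)^r$ that are invariant under each substitution $a_i\mapsto pa_i$. Schlosser's algebra $\mathcal A$ of *elliptic commuting variables* [6, Definition 3.1] is generated by $\mathbb E$ and $X_1,\dots,X_r$, subject to
$$
X_jX_i=w(a_i,a_j)\,X_iX_j\quad(i<j),\qquad X_if=\tau_i(f)\,X_i\quad(f\in\mathbb E). \tag{2}
$$
Here $\tau_i$ multiplies $a_i$ by $q$ and every other $a_j$ by $q^2$, and
$$
w(x,y)=q\,\frac{\theta(q^3x)\,\theta(qy)\,\theta(x/(qy))}{\theta(qx)\,\theta(q^3y)\,\theta(qx/y)} .
$$
In the notation of [6], this weight is $w_{x,y;q,p}(1,1)$.

For $k\in\mathbb N_0^r$ write $K_j=k_1+\dots+k_j$, $|k|=K_r$ and $X^k=X_1^{k_1}\cdots X_r^{k_r}$. For $|k|=n$, the *elliptic multinomial coefficient* is
$$
\begin{bmatrix}n\\k\end{bmatrix}_a=\frac{(q)_n}{\prod_{j}(q)_{k_j}}\;
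\prod_{j=1}^r\frac{(a_jq^{1+n-k_j})_{k_j}}{(a_jq^{1+2K_{j-1}})_{k_j}}\;
\prod_{i<j}\frac{(q^{1-k_i}a_i/a_j)_{k_j}}{(qa_i/a_j)_{k_j}}. \tag{3}
$$

**Theorem** (Schlosser [6, Theorem 4.1]). *For all $r\ge1$ and $n\ge0$, the following identity holds in $\mathcal A$:*
$$
(X_1+\dots+X_r)^n=\sum_{|k|=n}\begin{bmatrix}n\\k\end{bmatrix}_a X^k .
$$

Call $q$ *exceptional* if $(q)_n=0$. The first quotient in (3) may then read $0/0$, and it is understood as a limit in $q$. We cover this case too.

### Previous work

Schlosser proved the case $r=2$ in [5] and the general case in [6]. I know of no other proof for general $r$. His proof is an induction on $n$ that rests on three ingredients.

1. A normal-ordering formula [6, Lemma 3.3], expressed through auxiliary products of shifted weights and proved by a multiple induction from [5, Lemma 1].
2. Weierstrass's elliptic partial fraction identity with $r+1$ terms, which is quoted.
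3. An $r$-term Pascal recurrence for (3). It is verified by inserting the explicit coefficients and weights, cancelling factors, and matching the result with ingredient 2 under a substitution of $2r+2$ parameters.

Separately, he shows that the $X^k$ form a basis, using Bergman's diamond lemma and a consistency relation among six weights.

### What is new

The theorem is Schlosser's, and the contribution here is a simpler proof that uses none of ingredients 1–3. The new observation is formula (7) below: a single product $F$, whose definition involves neither $r$ nor $k$, gives the sorting coefficient of every word. The only computations are a count of powers of $q$, one exchange of adjacent letters, and one telescoping product. All three are written out. The product (3) is derived, so it need not be known in advance.

Two tools are borrowed.

* The constancy statement in Step 1 is, in additive notation, part of Borodin's [1, Lemma 5.2]. It is an elliptic version of the Hall–Littlewood symmetrization identity [3, Chapter III, (1.4)]. We prove it in full by the standard Liouville argument.
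* Specializing variables to several geometric progressions, so that unwanted terms vanish, is a device used by Kajihara and Noumi [2, §2] and by Rosengren [4, §7].

The only outside fact we need is the following form of Liouville's theorem.

> **(L)** Let $f$ be meromorphic on $\mathbb C^\times$ with $f(pz)=f(z)$. If $f$ has at most one pole modulo $p^{\mathbb Z}$, counted with multiplicity, then $f$ is constant.

Indeed, the integrals of $f(z)\,dz/z$ over the two boundary circles of a period annulus cancel. So the residue at the possible pole is zero, and $f$ is holomorphic and bounded.

Section 2 is the complete proof of the theorem. Section 3 is not needed for it. There we obtain the basis without the diamond lemma and recall how the convolution formula of [6] follows.

## 2. Proof of the theorem

The case $n=0$ is trivial. Fix $n\ge1$, and assume for now that $q$ is not exceptional.

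Put $h(z)=\theta(qz)/\theta(z)$. By (1), we have $h(pz)=h(z)/q$ and $h(1/z)=q\,\theta(z/q)/\theta(z)$. The latter identity gives
$$
w(x,y)=\frac{\theta(qy)\,\theta(q^3x)\,h(y/x)}{\theta(qx)\,\theta(q^3y)\,h(x/y)}. \tag{4}
$$
The numerator is the denominator with $x$ and $y$ exchanged. This suggests the definition
$$
F(x_1,\dots,x_n)=\prod_{s=1}^n\frac{\theta(q^{2s-1}x_s)}{\theta(q^nx_s)}\prod_{1\le s<t\le n}h(x_s/x_t). \tag{5}
$$
Replacing $x_s$ by $px_s$ multiplies the first product by $q^{n-2s+1}$ and the second by $q^{-(n-s)}q^{s-1}$. These factors cancel, so $F$ is invariant under each $x_s\mapsto px_s$.

### Step 1. The symmetrization of $F$ is constant

Let
$$
S=\sum_{\sigma\in \mathfrak S_n}F(x_{\sigma(1)},\dots,x_{\sigma(n)}).
$$
For generic $x_2,\dots,x_n$, the poles of $S$ in $x_1$ are at most simple. Modulo $p^{\mathbb Z}$, they lie among $q^{-n},x_2,\dots,x_n$.

There is no pole at $x_1=x_t$. Indeed, $(x_1-x_t)S$ is holomorphic near a generic point of this diagonal and is antisymmetric in $x_1,x_t$, so it vanishes on the diagonal. By (L), $S$ does not depend on $x_1$. Being symmetric, $S$ is a constant $c_n$.

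### Step 2. The terms of $S$ are the weights of words

Fix $k$ with $|k|=n$. Let $\mathcal W_k$ be the set of words $u=u_1\cdots u_n$ in which each letter $i$ occurs $k_i$ times. Put $X_u=X_{u_1}\cdots X_{u_n}$, and let $u^0\in\mathcal W_k$ be the weakly increasing word, so that $X_{u^0}=X^k$.

In each word, *label* the occurrences of $i$, from left to right, by
$$
a_i,\quad a_i/q,\quad \dots,\quad a_i/q^{k_i-1}.
$$
Let $F(u)$ be the value of $F$ at the sequence of labels of $u$. For example, $F(2121)=F(a_2,a_1,a_2/q,a_1/q)$. Since $\theta(q),\dots,\theta(q^n)$ are nonzero, no denominator of $F$ vanishes identically at any ordering of the labels, and each $F(u)$ is a nonzero element of $\mathbb E$.

Evaluate $S$ at these $n$ labels. An ordering of the labels that does not come from a word places some $a_i/q^{m+1}$ before $a_i/q^m$. Its term contains the factor $h(1/q)=0$. Hence
$$
\sum_{u\in\mathcal W_k}F(u)=c_n. \tag{6}
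$$

Next we show that
$$
X_u=\frac{F(u)}{F(u^0)}\,X^k. \tag{7}
$$
Suppose that $u$ has letters $i<j$ in positions $s,s+1$, with labels $x,y$. Let $u'$ be the word with these two letters exchanged. The labels move with the letters.

If the prefix $u_1\cdots u_{s-1}$ contains $m$ letters $i$, then moving a coefficient to the left through this prefix replaces $a_i$ by $q^{2(s-1)-m}a_i=q^{2s-2}x$. Likewise it replaces $a_j$ by $q^{2s-2}y$. So (2), (4) and (5) give
$$
X_{u'}=w(q^{2s-2}x,\,q^{2s-2}y)\,X_u
=\frac{\theta(q^{2s-1}y)\,\theta(q^{2s+1}x)\,h(y/x)}{\theta(q^{2s-1}x)\,\theta(q^{2s+1}y)\,h(x/y)}\,X_u
=\frac{F(u')}{F(u)}\,X_u .
$$
Thus $F(u)^{-1}X_u$ is unchanged by adjacent exchanges, which proves (7).

Combining (6) and (7), we get
$$
\sum_{u\in\mathcal W_k}X_u=\frac{c_n}{F(u^0)}\,X^k. \tag{8}
$$

### Step 3. The sorted word

In $u^0$, the label $a_j/q^l$, where $0\le l<k_j$, stands in position $t=K_{j-1}+l+1$. It is preceded by $l$ letters $j$ and by $k_i$ letters $i$ for each $i<j$. Apply the telescoping product
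$$
h(z)\,h(z/q)\cdots h(z/q^{m-1})=\frac{\theta(qz)}{\theta(q^{1-m}z)}
$$
with $(z,m)=(q^l,l)$ and with $(z,m)=(q^la_i/a_j,k_i)$. It shows that position $t$ contributes to $1/F(u^0)$ the factor
$$
\frac{\theta(q^nx_t)}{\theta(q^{2t-1}x_t)}\prod_{s=1}^{t-1}\frac1{h(x_s/x_t)}
=\frac{\theta(a_jq^{n-l})}{\theta(a_jq^{1+2K_{j-1}+l})}\cdot\frac{\theta(q)}{\theta(q^{1+l})}\cdot
\prod_{i=1}^{j-1}\frac{\theta(q^{1-k_i+l}a_i/a_j)}{\theta(q^{1+l}a_i/a_j)} .
$$
Multiplying over $l$ and $j$ gives, factor by factor,
$$
\frac1{F(u^0)}=\frac{\theta(q)^n}{(q)_n}\begin{bmatrix}n\\k\end{bmatrix}_a. \tag{9}
$$

For $k=(n,0,\dots,0)$ there is only one word, and (3) equals $1$. So (6) and (9) give $c_n=(q)_n/\theta(q)^n$. Since $c_n$ does not depend on $k$, equation (8) becomes
$$
\sum_{u\in\mathcal W_k}X_u=\begin{bmatrix}n\\k\end{bmatrix}_aX^k
$$
for every $k$. Summing over $|k|=n$ proves the theorem for non-exceptional $q$.

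### Exceptional $q$

These values form a discrete subset of $\mathbb C^\times$, so we can pass to the limit. Sorting each word by a fixed sequence of exchanges gives $\sum_{u\in\mathcal W_k}X_u=C(q,a)X^k$ for every $q$. Here $C$ is a fixed sum of products of weights $w(q^\mu a_i,q^\nu a_j)$ with $i<j$. At any given $q$ and for generic $a$, the function $C$ is continuous in $q$. At non-exceptional $q$ it equals (3), by the computation above. Hence the limit of (3) exists and equals $C$. ∎

## 3. Two complements

### The monomial basis

**Proposition** ([6, Proposition 3.2]). *The monomials $X^k$ form a basis of $\mathcal A$ as a left $\mathbb E$-module.*

*Proof.* They span by (2). For independence, consider the skew polynomial ring in commuting variables $T_1,\dots,T_r$ over the field of all meromorphic functions of $a$, with $T_if=\tau_i(f)T_i$. By construction, the monomials $T^k$ form a basis of this ring. Put
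$$
g_i=\frac{\theta(qa_i)}{\prod_{m\ne i}\theta(a_i/a_m)},\qquad\text{so that}\qquad
\frac{\tau_j(g_i)}{g_i}=\frac{\theta(q^3a_i)}{\theta(qa_i)\,h(a_i/a_j)}\quad(j\ne i).
$$
By (4), we have $g_j\,\tau_j(g_i)=w(a_i,a_j)\,g_i\,\tau_i(g_j)$. So the elements $g_iT_i$ satisfy (2), and $X_i\mapsto g_iT_i$ defines a homomorphism fixing $\mathbb E$. It sends each $X^k$ to a nonzero multiple of $T^k$. Hence the $X^k$ are independent. ∎

### The convolution formula

Schlosser's form of Rosengren's $\mathsf A_r$ Frenkel–Turaev summation ([6, Theorem 5.1]; see [4, Theorem 5.1]) now follows by his own argument, which we recall for completeness.

Let $k,l\in\mathbb N_0^r$ and $L_i=l_1+\dots+l_i$. Sort $X^kX^l$ by moving the letters of $X^l$ to the left, one at a time, starting with the leftmost. When a letter $i$ passes a letter $j>i$, the prefix contains $\mu$ letters $i$, $\nu$ letters $j$, and $\rho_{ij}=K_{j-1}-k_i+L_{i-1}$ other letters. Each pair $(\mu,\nu)$ with $k_i\le\mu<k_i+l_i$ and $0\le\nu<k_j$ occurs once.

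Now let $m\in\mathbb N_0^r$ and $0\le M\le N=|m|$. Comparing the coefficients of $X^m$ in $(\sum_iX_i)^N=(\sum_iX_i)^M(\sum_iX_i)^{N-M}$ gives
$$
\begin{bmatrix}N\\m\end{bmatrix}_a=\sum_{\substack{k+l=m\\|k|=M}}
\begin{bmatrix}M\\k\end{bmatrix}_a\begin{bmatrix}N-M\\l\end{bmatrix}_{a'}\;
\prod_{i<j}\ \prod_{\mu=k_i}^{m_i-1}\ \prod_{\nu=0}^{k_j-1}
w\bigl(a_iq^{2\rho_{ij}+\mu+2\nu},\,a_jq^{2\rho_{ij}+2\mu+\nu}\bigr),
$$
where $a_i'=a_iq^{2M-k_i}$. The double product over $\mu,\nu$ is, by definition, the weight $Q_{a_i,a_j;q,p}(l_i,\rho_{ij},k_i,k_j)$ of [6]. So this identity is [6, Theorem 5.1].
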